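\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{main}{Main Theorem}
\newcommand{\mk}{\Bbbk}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fI}{\mathfrak i}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\oR}{\overline R}
\newcommand{\oS}{\overline S}
\newcommand{\hR}{\widehat R}
\newcommand{\hW}{\widehat W}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\End}{\operatorname{End}}
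\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}

\title[Finite bases of laws]{Tensor ideals, fourth powers and finite bases of group laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Variety of groups, finite basis problem, central extension, Burnside group, trace identity, Brauer category, tensor ideal}
\subjclass[2020]{20E10, 20F50, 16R30, 18M05}

\begin{document}

\begin{abstract}
We prove that a variety of groups is finitely based whenever the derived subgroup acts nilpotently on the subgroup generated by the fourth powers. This is a common extension of Krasilnikov's theorem on nilpotent-by-abelian groups and the recent finite basis theorem for exponent four. It settles the finite basis problem for all central and iterated central extensions of groups of exponent four, and for joins of their varieties with nilpotent-by-abelian ones.

The proof identifies the relevant quotient of a free group algebra, up to torsion, with an algebra of trace polynomials. Its relations form a tensor ideal in the Brauer category in characteristic two, modulo which every object is a summand of a sum of objects with fewer than eight strands.
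\end{abstract}

\maketitle

\section*{Introduction}

Fix an integer $c\ge0$. For a group $G$, write $G'$ for the derived subgroup and $G^n$ for the subgroup generated by the $n$th powers. With left-normed commutators, the law
\begin{equation}\tag{$L_c$}
[x^4,[y_1,z_1],\ldots,[y_c,z_c]]=1
\end{equation}
states that $[G^4,G',\ldots,G']=1$, with $c$ copies of $G'$. A variety of groups is finitely based if it can be defined by finitely many laws.

\begin{main}
Every variety of groups which satisfies $(L_c)$ is finitely based.
\end{main}

In particular, the laws of each of the following groups have a finite basis:
\begin{enumerate}
\item a group in which fourth powers are central, or merely commute with squares;
\item a group which has exponent four modulo a finite term of its upper central series;
\item the direct product of such a group with a group whose derived subgroup is nilpotent.
\end{enumerate}

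For soluble varieties, the main line of positive results runs from Cohen's theorem on metabelian groups \cite{Cohen}, through its central extension by McKay \cite{McKay}, to Krasilnikov's theorem that every variety with nilpotent derived subgroup is finitely based \cite{Kr}. Groups of exponent four fall outside this line, since Razmyslov \cite{Ra1} showed that they need not be soluble. Their varieties were studied by Quick \cite{Quick}, and the recent preprint \cite{Sp} proves that all of them are finitely based. That is the case $c=0$ of our theorem, for which we claim no novelty, although we prove it again on the way. Krasilnikov's theorem is used in the last step of our proof. As far as we know, the Main Theorem is new for every $c>0$, already for the law $[x^4,y]=1$. The additional difficulty is to control verbal subgroups inside Schur multipliers of insoluble groups of exponent four.

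Two natural enlargements of our class are ruled out by known examples. One cannot replace $x^4$ by $x^8$, by Bryant \cite{Bryant} and Kleiman \cite{Kl}. One cannot replace $G'$ by $\gamma_3G$, by Vaughan-Lee \cite{VL}. We refer to \cite{GK} for a survey.

The proof concerns the quotient $R$ of a free group algebra over $\mathbb F_2$ by the relations $(1+g)^3=0$. Rings of this kind were used in the study of exponent four by Bachmuth and Mochizuki \cite{BM}. We show that $R$ behaves, up to torsion, like an algebra generated by orthogonal $3\times3$ matrices. The use of trace identities in Burnside problems, and the idea of absorbing traces into alternating polynomials, are due to Razmyslov \cite{Ra1,Ra2}. To analyse the relations we use the correspondence between tensor ideals and subfunctors of $\mathrm{Hom}(\mathbf 1,-)$, from Coulembier \cite{Cou} and Andr\'e--Kahn \cite{AK}.

Section~\ref{S1} collects the elementary chain conditions that we need. In Sections~\ref{S2} and~\ref{S3} we derive identities in $R$ and construct traces, and in Section~\ref{S4} we study the resulting tensor ideal. Section~\ref{S5} proves an ascending chain condition for subspaces in extensions of $R$. This is transferred to groups in Section~\ref{S6}.

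\part{The cubic group algebra}

\section{Chain conditions}\label{S1}

\subsection{Conventions}

\subsubsection{} We set $\mk=\mathbb F_2$. In a $\mk$-algebra, $[r,s]=rs+sr$. Let $F$ be a free group of countably infinite rank, with a fixed basis of \textbf{variables}. We write $\bar g=g^{-1}$, and $*$ for the anti-involution of $\mk F$ with $g^*=\bar g$. An ideal is \textbf{verbal} if it is stable under $\End(F)$. We will use the verbal ideals
$$\fI=((1+g)^3\mid g\in F),\qquad \fa=\ker(\mk F\to\mk[F/F^2]),\qquad \fc=\ker(\mk F\to\mk[F/F'F^4]).$$
Note that $\fc\subset\fa$. We also write $\fa$ for its image in a quotient of $\mk F$.

\subsubsection{} A \textbf{colouring} is a decomposition $F=F_0*F_1*\cdots*F_r$ given by a partition of the basis, where $F_0$ has finite rank and the other factors have infinite rank. The variables in $F_0$ are the \textbf{constants}. We set $E=\End(F_1)\times\cdots\times\End(F_r)$. A group with an action of $E$ is \textbf{noetherian} if its $E$-stable subgroups satisfy the ascending chain condition.

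An $E$-module is \textbf{thin} if it has a finite filtration by subquotients of the modules
$$Q_{N,k}=(\mk F/\fc^N)^{\otimes k}.$$
Tensor products of thin $\mk$-spaces are thin.

\subsection{Thin modules}
The next lemma follows the method of \cite{Cohen}. The order on words in its proof also appears in \cite{AMM,SS}.

Label the non-constant variables as $x_{i,t}$, with $1\le t\le m$ and $i\in J_1\sqcup\cdots\sqcup J_r$, where each $J_s$ is a copy of $\mZ_{>0}$. For $i<l$ in $J_s$, let $\psi_{il}$ be the endomorphism which first raises all indices $\ge l$ in $J_s$ by one, and then replaces each $x_{i,t}$ by $x_{i,t}x_{l,t}$.

\begin{lemma}\label{thin}
The subspaces of $Q_{N,k}$ stable under all $\psi_{il}$ satisfy the ascending chain condition. In particular, thin modules are noetherian.
\end{lemma}
\begin{proof}
Set $K=F'F^4$ and $\Gamma=F/K$. Then $\fc^j/\fc^{j+1}$ is a quotient of $\mk\Gamma\otimes(K/K^2)^{\otimes j}$. The Magnus embedding places $K/K^2$ in the free $\mk\Gamma$-module $\Omega$ on the symbols $dx$, on which endomorphisms act by the rule $d(gh)=dg+g\,dh$. So it suffices to treat $(\mk\Gamma)^{\otimes k}\otimes\Omega^{\otimes j}$.

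A basis vector of this space consists of $k+j$ elements of $\Gamma$ and a list of $j$ variables, the marks. Restrict the indices in each $J_s$ to $\{1,\ldots,n_s\}$. The basis vector is then an $r$-tuple of words in a finite alphabet, where the letter at $i$ records the exponents and marks of the $x_{i,t}$. There are also finitely many possible data at the constants. These are unchanged by $\psi_{il}$, so we fix them. We order tuples of given lengths lexicographically, first by the list of positions of the marks and then by the words.

For $l\le n_s+1$, the image of a tuple $w$ under $\psi_{il}$ is a tuple $w'$ plus terms in which some marks have moved from $i$ to $l$. Here $w'$ is obtained by inserting at $l$ a letter which depends only on the letter at $i$, and equals it if that letter is unmarked. The map $w\mapsto w'$ preserves the order. Hence the set of least terms of a stable subspace, taken over all lengths, is closed under copying an unmarked letter to a later place in its word.

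Cut each word at its marked letters and at the first occurrence of each unmarked letter. There are finitely many possibilities for the sequence of letters at the cuts. Higman's lemma \cite{Hi}, applied to the remaining segments, shows that in any infinite sequence of tuples some term arises from an earlier one by such copying. So the sets of least terms in an ascending chain stabilise, and therefore so does the chain.
\end{proof}

\subsection{Multilinear systems}

\subsubsection{} Let $\cA$ be the free unital $\mk$-algebra with anti-involution on letters $X_1,X_2,\ldots$, let $\cA_+$ be its augmentation ideal, and let $\fb$ be the ideal generated by all $f+f^*$. It contains all commutators. For a finite set $I$, let $\cA(I)$ be the span of the monomials which contain each index in $I$ once, and no others.

A \textbf{system} is a space $M=\bigoplus_IM(I)$ in which one can substitute, for the letters $X_i$ with $i\in I$, elements of $\cA(I_i)$ for disjoint non-empty sets $I_i$. Substitution is required to be multilinear, unital and associative. In other words, $M$ is a right module over the operad of non-unital associative algebras with anti-involution. We regard $\cA$, $\cA_+$ and $\fb^N$ as systems by taking multilinear parts.

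Set $(M\boxtimes M')(I)=\bigoplus_{I=J\sqcup J'}M(J)\otimes M'(J')$. The free system on a generator with $k$ arguments is $\cA_+^{\boxtimes k}$, so $\boxtimes$ preserves finite presentation. We denote by $M[N]$ the subsystem spanned by the results of substitutions in which some letter is replaced by an element of $\fb^N$.

\begin{lemma}\label{sysnoeth}
If $M$ is finitely generated, then so is every subsystem of $M/M[N]$.
\end{lemma}
\begin{proof}
We can assume that $M=\cA_+^{\boxtimes k}$. Take $r=1$ and $m=2$ in Lemma~\ref{thin}, and map $\cA\to\mk F$ by $X_i\mapsto1+x_{i,1}$ and $X_i^*\mapsto1+\bar x_{i,2}$. On multilinear elements, $\psi_{il}$ becomes a renumbering followed by $X_i\mapsto X_i+X_l+X_iX_l$. This preserves subsystems.

The assignment $x_{i,1}\mapsto1+X_i$, $x_{i,2}\mapsto1+X_i^*$ defines a morphism from $\mk F$ to the quotient of $\cA$ by the monomials with a repeated index. It is a left inverse on multilinear elements and sends $\fc$ into the image of $\fb$. Hence $M/M[N]$ is a subquotient of $Q_{N,k}$, and Lemma~\ref{thin} applies.
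\end{proof}

\begin{prop}\label{sysfp}
If $M$ is a finitely presented system, then so is every subsystem $M'$ which contains $M[N]$.
\end{prop}
\begin{proof}
We first show that $\fb$ is finitely presented. The free system $\cA\boxtimes\cA_+\boxtimes\cA$ maps onto $\fb$ by $u\otimes w\otimes v\mapsto u(w+w^*)v$. For monomials, view $u\otimes w\otimes v$ as an edge from $uwv$ to $uw^*v$. The kernel is then the cycle space of a graph. The reversal of $w_1w_2w_3$ is a composition of reversals of at most two adjacent $w_i$. Modulo the corresponding relations, we only need edges where $w$ has length at most two. These form a Cayley graph of $(\mZ/2)\wr S_n$. In these generators, that group has a presentation in which each relator involves at most two intervals of at most three positions. So the kernel is generated by elements with at most seven arguments.

Since $\fb$ is a free right $\cA$-module, $\fb^N$ is the cokernel of $\fb\boxtimes\cA\boxtimes\fb^{N-1}\to\fb\boxtimes\fb^{N-1}$, and is thus finitely presented. For $P=\cA_+^{\boxtimes k}$, let $P_i$ and $P_{ij}$ be obtained by replacing the indicated factors by $\fb^N$. Then $P[N]$ is the cokernel of $\bigoplus_{i<j}P_{ij}\to\bigoplus_iP_i$. So $P[N]$ is finitely presented for each finitely generated free system $P$.

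Now write $M=P/K$, with $K$ finitely generated. Then $K[N]$ is finitely generated, and hence so is $K\cap P[N]$, by Lemma~\ref{sysnoeth}. Thus $M[N]$ is finitely presented. By the same lemma, $M'/M[N]$ is a quotient of some $P'/P'[N]$ by a finitely generated subsystem, so it is finitely presented too.
\end{proof}

\section{Identities}\label{S2}

\subsection{Consequences of the cubic relation}

\subsubsection{} Set $R=\mk F/\fI$. For $g\in F$, we have in $R$
$$g^4=1,\qquad D_g:=g+\bar g=(1+g)^2,\qquad gD_g=D_g.$$
The span of the $D_g$ is $S=\{r+r^*\mid r\in R\}$. It is stable under conjugation, so $\fa=RS=SR$. Multiplying $(gh)^2=1+gh+\bar h\bar g$ by $\bar g$ yields
\begin{equation}\label{line}
hgh+\bar g\bar h\bar g=\bar g+h.
\end{equation}

\begin{lemma}\label{ids}
Take $g,h\in F$, $r\in R$ and $a,b\in S$. Set $X=1+h$, $Y=1+g$ and $D=D_h$.
\begin{enumerate}
\item[(i)] $DrD=0$ and $XaX=[D,a]$. The latter is equivalent to $hah=a+a\bar h+\bar ha$.
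\item[(ii)] $XrD=DrX$.
\item[(iii)] $XYX+[X^2,Y]=YXY+[Y^2,X]$.
\item[(iv)] $XabX+[D,ab]=aXb+bXa+[[a,b],X]$.
\item[(v)] $(XaD)b=a(XbD)$ and $ha\bar h=a+XaD+\bar ha+ah$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $(h,g)$ by $(h^2,\bar g)$ in \eqref{line}. Since $h^2=1+D$, this gives
\begin{equation}\label{DgD}
D\bar gD=D+D\bar g+\bar gD+gDg.
\end{equation}
The left side is unchanged by $g\mapsto hg$. Comparing the right sides gives
\begin{equation}\label{XgD}
XgDg=D\bar g(1+\bar h).
\end{equation}
Multiplication on the left by $X$ shows that $DgD=0$. Then \eqref{DgD} is linear in $D$, and (i) follows.

Write $N(h,r)=XrD+DrX$ and $T(h,g)=XYX+[X^2,Y]$. By (i) we have $DaX=X[D,a]=XaD$, so $N(h,S)=0$. Expand \eqref{line}, using $\bar h=1+X+X^2$, $\bar g=1+Y+Y^2$ and (i). The result is
$$T(h,g)+T(g,h)=N(g,h).$$
Hence $n:=N(g,h)$ equals $N(h,g)$, and is killed on both sides by $X$ and $Y$. Directly, $XT(h,g)=n=YT(g,h)$, and therefore also $YT(h,g)=n=XT(g,h)$. By \eqref{XgD} and (i),
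$$DgX=D\bar gX+DY^2X=XgDg+XY^2D,$$
so that $n=XY[D,Y]$. Consequently,
$$n=XY\,T(h,g)+X(YXY)X=Xn+X\,T(g,h)X+N(h,Y^2)=0.$$
This proves (ii) and (iii).

By bilinearity, it suffices to prove (iv) for $a=D_k$ and $b=D_l$. It is then (iii) for $g=k^2l^2$, simplified by (i). For (v), we expand $XaXbX$ in two ways to get $[D,a]bX=Xa[D,b]$, and apply (ii). Finally, $ha\bar h=(hah)(1+D)$, and (i) gives the last formula.
\end{proof}

Taking $h$ to be a square in (iv), we find
\begin{equation}\label{S3id}
acb+bca=[[a,b],c],\qquad\text{for }a,b,c\in S.
\end{equation}
Part (ii) can be rewritten as $\sum_{i=0}^3h^ir\bar h^i=0$. So conjugation extends to a representation $\rho$ of $R$ on itself, with $\rho(h)r=hr\bar h$. It preserves $S$, and $\rho(b)=[b,-]$ for $b\in S$.

\begin{lemma}\label{affine}
For $\Theta(x_1,\ldots,x_n)\in R$, the map $(g_1,\ldots,g_n)\mapsto\Theta(g_1,\ldots,g_n)$ extends to a multilinear map $R^n\to R$.
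\end{lemma}
\begin{proof}
Fix all arguments but one, and call that one $h$. By Lemma~\ref{ids}(iii), $XgX$ is a sum of terms $rXr'$ and $rDr'$, with coefficients independent of $h$. Using also (i) and (ii), we can write $\Theta$ as a sum of terms $r$, $rXr'$, $rDr'$ and $rDr'Xr''$. The first three clearly extend linearly in $h$. For the last, we have $DgX=Dg+hgh+\rho(\bar h)g$, and $hgh$ extends linearly by \eqref{line}.
\end{proof}

\subsubsection{}\label{Rsys} Write $X_i=1+x_i$, for the variables $x_i$. The commuting retractions $x_i\mapsto1$ decompose $R=\bigoplus_IR(I)$. Here $R(I)$ consists of the elements in the variables indexed by $I$ which vanish when any one of these is set to $1$. By Lemma~\ref{affine}, these are multilinear functions of the $X_i$, with arguments in the augmentation ideal. This makes $R$ a system, in which verbal ideals are subsystems.

\subsection{The derived series}
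Set $S_0=S$ and $S_{j+1}=[S_j,S_j]$. Set also $\Phi_0=F$ and $\Phi_{j+1}=\Phi_j^2$. Since $[D_g,D_h]=D_{g^2h^2}$, the space $S_j$ is spanned by elements $D_g$ with $g\in\Phi_j$.

\begin{lemma}\label{derived}
We have $\fa^{4^j}\subset RS_j$.
\end{lemma}
\begin{proof}
It suffices to prove that $abcD\in RS_{j+1}$, for $a,b,c$ and $D=D_h$ in $S_j$. We work modulo the ideal $RS_{j+1}$. Then $XaD=0$, so Lemma~\ref{ids}(v) shows that $[X,a]=ha\bar h+a+Da$. This commutes with $b$, which means that $aXb+bXa=[X,ab]$. By Lemma~\ref{ids}(iv), both sides equal $XabX$. Multiplying $XabX=[X,ab]$ on the left by $X$ gives $XabX=abD$. So $abD=aXb+bXa$. Now multiply on the left by $c$ and sum over the cyclic permutations of $a,b,c$. The right side cancels, and $abcD=0$.
\end{proof}

\section{Traces}\label{S3}

\subsection{The torsion-free quotient}

\subsubsection{} Let $\fn$ be the ideal of all $n\in R$ with $\fa^kn=0=n\fa^k$ for some $k$. For given $k$, this can be tested on one product $D_{y_1}\cdots D_{y_k}$, with distinct variables $y_i$ not occurring in $n$. Hence $\fn$ is verbal, and an element of $\oR=R/\fn$ which is killed on both sides by a power of $\fa$ is zero. For $*$-invariant elements, such as those in the image $\oS$ of $S$, one side suffices.

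For $r\in R$ and $a\in S$, we define
$$\tau(r)a=\rho(r)a+r^*a+ar\;\in S.$$
By Lemma~\ref{ids}(v), $\tau(h)a=a+XaD$. So $\tau(1)=1$ and $\tau(r^*)=\tau(r)$. Furthermore, each $\lambda\in\tau(R)$ satisfies $\lambda(a)b=a\lambda(b)$ for $a,b\in S$, and thus acts on $\oS$. From now on, $\tau(r)$ denotes the operator on $\oS$.

\begin{lemma}\label{centroid}
The operators $\lambda\in\tau(R)$ commute with each other and with $\rho(R)$. For $r,s\in R$ and $a,b\in\oS$, we have $\tau(rs)=\tau(sr)$ and $\lambda(a)rb=ar\lambda(b)$.
\end{lemma}
\begin{proof}
For $\lambda=\tau(r)$, set $\lambda^g=\rho(g)\lambda\rho(\bar g)=\tau(gr\bar g)$. Then $\lambda(a)gc=ag\lambda^{\bar g}(c)$. Since $(\lambda[a,b]+[\lambda a,b])c=0$ for all $c\in\oS$, the operator $\lambda$ commutes with $\rho(S)$. Hence $\lambda^g$ only depends on $g$ modulo $F^2$. Set $\varepsilon=\lambda^g+\lambda$.

Apply the last formula in Lemma~\ref{ids}(i) to $g$ and $\lambda(a)$, and multiply by $c$. This gives
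$$(gag+a\bar g)\lambda^g(c)+(a+\bar ga)\lambda(c)=0,\qquad\text{that is}\qquad(1+\bar g)a\,\varepsilon(c)=0.$$
Replacing $g$ by $gl^2$ does not change $\varepsilon$, so $D_l\bar ga\,\varepsilon(c)=0$ for all $l$ and $a$. Thus $\fa^2\varepsilon(c)=0$, and $\varepsilon=0$. All claims follow, since finally $\lambda\lambda'(a)bc=a\lambda'(b)\lambda(c)=\lambda'\lambda(a)bc$.
\end{proof}

\subsection{The cross product}

\subsubsection{} Let $C$ be the commutative algebra generated by $\tau(R)$. The equality $\rho(rb)=\rho(r)\rho(b)$ reads
\begin{equation}\label{trb}
\tau(rb)a=br^*a+arb+\rho(r)[a,b],\qquad\text{for }r\in R\text{ and }a,b\in\oS.
\end{equation}
For $c=r+r^*$ and $b=s+s^*$, we set $(c\cdot b)=\tau(rb)=\tau(sc)$. By \eqref{trb}, this is a well-defined symmetric $C$-bilinear form on $\oS$. It is $F$-invariant, so $\rho(r^*)$ is adjoint to $\rho(r)$. Adding \eqref{trb} to its version with $a,b$ exchanged, and using \eqref{S3id}, we obtain
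\begin{equation}\label{cross}
[[a,b],c]=(c\cdot b)a+(c\cdot a)b.
\end{equation}

A \textbf{frame} is any triple $a_1,a_2,a_3\in\oS$. We set $a_1'=[a_2,a_3]$, and cyclically, and call $d=(a_i\cdot a_i')$ its determinant. This is symmetric in $a_1,a_2,a_3$. The determinants span an ideal $\fd$ in $C$.

\begin{lemma}\label{cramer}
\begin{enumerate}
\item[(i)] For each frame, $v\in\oS$ and $r\in R$, we have
$$dv=\sum_i(v\cdot a_i')a_i=\sum_i(v\cdot a_i)a_i'\qquad\text{and}\qquad d\,\tau(r)=\sum_i(\rho(r)a_i\cdot a_i').$$
\item[(ii)] In $\oR$ we have $\fa^{16}\subset\oR(\fd\oS)$. If $v\in\oS$ and $\fd v=0$, then $v=0$.
\item[(iii)] The representation $\rho$ induces an embedding $\oR\subset\End_C(\oS)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{cross}, the image of $S_2$ lies in $\fd\oS$. So (ii) follows from Lemma~\ref{derived} and $(da)v=a(dv)$.

Expanding $[[a_1,a_2],[a_3,v]]$ in two ways by \eqref{cross} gives the first formula in (i). With (ii), it shows that the form is non-degenerate, and the second formula is its adjoint. Since $([a,b]\cdot c)=\tau(abc)$, we have
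$$\sum_i(\rho(r)a_i\cdot a_i')=3d\,\tau(r)+\tau\Big(r\sum_{\sigma}a_{\sigma1}a_{\sigma2}a_{\sigma3}\Big),$$
where $\sigma$ runs over all six permutations. The last sum vanishes by \eqref{S3id}.

By (i) and (ii), $\rho(S)v=0$ implies $v=0$. Hence $\rho(\fn)$ kills $\oS$. Conversely, assume that $\rho(r)$ kills $\oS$. By (i) and (ii), $\tau$ vanishes on $rR$. So $r+r^*$ is orthogonal to $\oS$, and $r=r^*$ in $\oR$. The definition of $\tau(r)$ now shows that $r$ commutes with $\oS$. The same applies to $rb$, for $b\in S$, so $rS_1=0$ in $\oR$. By Lemma~\ref{derived}, $r\in\fn$.
\end{proof}

\subsubsection{}\label{hatR} Set $\hR=C\oR\subset\End_C(\oS)$. By Lemma~\ref{cramer}, $*$ extends $C$-linearly to $\hR$, and $\tau$ extends to a $C$-linear trace $\tr:\hR\to C$. An identity in $\hR$ can be tested on $D_y$, for a new variable $y$. Since $\fn$ is verbal, it follows that $\End(F)$ acts on $C$ and $\hR$. For $r\in\hR$ and $v\in\oS$, we write $r.v$ for the action.

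By \eqref{cross}, the element $e_{a,b}=ba+(a\cdot b)$ of $\hR$ acts as $v\mapsto(b\cdot v)a$, and its trace is $(a\cdot b)$. For every frame and $r\in\hR$, we have
\begin{equation}\label{rankone}
dr=\sum_ie_{r.a_i,\,a_i'}.
\end{equation}
By Lemma~\ref{cramer}(ii), a $C$-multilinear identity thus holds on $\hR$ once it holds for the elements $e_{a,b}$. The equality $c\,e_{a,b}=e_{[c,a],b}$ reads
\begin{equation}\label{det}
([a,b]\cdot c)=cba+bca+bac+(a\cdot b)c.
\end{equation}
In $\hR$, we therefore have
\begin{equation}\label{incl}
C\fa\subset\fa,\qquad\fd\hR\subset\fa,\qquad\fa^{16}\subset\fd\fa.
\end{equation}

\subsection{The quadratic relation}
For $X,r\in\hR$, we set
$$\mu(X;r)=[X+X^*,r^*]+\tr(r(X+X^*))+\tr(r)(X+X^*)+\tr(X)(r+r^*).$$

\begin{prop}\label{mu}
For $h\in F$, $X=1+h$ and $r\in\hR$, we have $XrX=\mu(X;r)$.
\end{prop}
\begin{proof}
We have $X+X^*=D$. By \ref{hatR}, it suffices to take $r=1$, which is immediate, and $r=ab$. Equation \eqref{trb} with $r=X$, followed by \eqref{det}, gives
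\begin{align*}
aXb+bXa+[[a,b],X]&=(D\cdot b)a+bDa+D[a,b]+\tr(X)[a,b]\\
&=\tr(abD)+[D,[a,b]]+\tr(X)[a,b].
\end{align*}
Since $\tr(ab)=0$, the claim is now Lemma~\ref{ids}(iv).
\end{proof}

Call $(r.u\cdot v)$ an entry of $r$. For $r=e_{u,v}$, the proposition expresses each product of two entries of $X$ linearly in $\tr(X)$ and the entries of $X+X^*$.

\begin{cor}\label{fitting}
There exists $m$ such that $(R(1+h)R)^m=0$, for all $h\in F$.
\end{cor}
\begin{proof}
We have $(\tau(X)a)X=XaDX=0$ for all $a\in\oS$, so $\tr(X)X=0$ by \eqref{incl} and Lemma~\ref{cramer}(ii). Hence $\tr(X)D=0=\tr(X)^2$. Since $De_{u,v}D=0$, products of two entries of $D$ vanish too. So every product of four entries of $X$ is zero, and $XrXr'Xr''X\in\fn$. As $(RXR)^2\subset\fa$ and $\fn$ is verbal, the claim follows.
\end{proof}

\section{The tensor ideal}\label{S4}

\subsection{Relations between inner products}

\subsubsection{} Let $\Br$ be the Brauer category over $\mk$, with loops evaluated at $1$. Its objects are the finite sets, and $\Br(A,B)$ has the perfect matchings on $A\sqcup B$ as a basis. A matching on $A$ can be evaluated on $a\in\oS^A$, as a product of inner products. Let $\cJ(\varnothing,A)\subset\Br(\varnothing,A)$ be the space of elements which vanish identically.

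These spaces are clearly stable under bijections and under adding cups. Substituting $a_i,a_i'$ in two arguments and summing over $i$ gives $d$ times the effect of a cap, by Lemma~\ref{cramer}(i). So, by Lemma~\ref{cramer}(ii), $\cJ(\varnothing,-)$ is a subfunctor of $\Br(\varnothing,-)$.

By \cite[Theorem~3.1.1]{Cou}, in a rigid monoidal category the assignment $\cJ\mapsto\cJ(\mathbf1,-)$ is an isomorphism from the lattice of left tensor ideals to the lattice of subfunctors of $\mathrm{Hom}(\mathbf1,-)$. We thus have a tensor ideal $\cJ$ in $\Br$, with $\cJ(A,B)=\cJ(\varnothing,A\sqcup B)$. We set $\cD(A)=\Br(\varnothing,A)/\cJ(\varnothing,A)$.

\begin{thm}\label{eight}
Modulo $\cJ$, the identity on eight strands is a sum of diagrams which are not permutations.
\end{thm}
\begin{proof}
Discarding the diagrams which are not permutations maps $\cJ(n,n)$ onto an ideal $J_n$ in the group algebra of the symmetric group on $n$ symbols. We have $J_n\subset J_{n+1}$, and must show that $1\in J_8$.

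Consider frames $(a_i)$ and $(b_i)$. By Lemma~\ref{cramer}(i) and \eqref{cross}, the product of their determinants is the $3\times3$ determinant of the $(a_i\cdot b_j)$. Expansion along the last column and Lemma~\ref{cramer}(i) then show that every $4\times4$ determinant of inner products vanishes. Regard two rows and two columns as the source of this relation. We find
\begin{equation}\label{tt}
(1+(1\,2))(1+(3\,4))\in J_4.
\end{equation}

Next we produce an element of $J_4$ with augmentation $1$. For $X=1+h$ and $Y=1+g$, we apply Proposition~\ref{mu} to $X$, $Y$ and $1+hg=X+Y+XY$. This gives
$$\mu(XY;r)+XrY+YrX=XrXY+XYrX+XYrXY+YrXY+XYrY.$$
On the right, we eliminate the repeated letters by the entrywise form of Proposition~\ref{mu}. The result is a trace identity which is linear in $X$, $Y$ and $r$. By \eqref{incl} it holds for all $X,Y,r\in\hR$. Substituting elements $e_{u,v}$ and taking an entry yields a relation in $\cJ$ on eight vectors.

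Take formal vectors $x,y$ with $(x\cdot x)=0=(y\cdot y)$ and $(x\cdot y)=1$. Set $X=e_{x,x}$, $Y=e_{y,y}$ and $r=e_{x,y}$, apply the identity to $x$, and pair with $y$. This counts, modulo $2$, the matchings which join the four places of $x$ to the four places of $y$. So it calculates the augmentation of an element of $J_4$. The right side contributes zero, since each term involves one of $X+X^*$, $\tr X$, $Y+Y^*$ or $\tr Y$. Furthermore, $XrY=0$ and $YrX=e_{y,x}$ kills $x$. Finally, $XY=r$ is an idempotent of trace $1$ with $rr^*=0=r^*r$, so that $\mu(XY;r)=1$. The count is therefore $1$.

Hence $1+\delta\in J_4$, for some $\delta$ in the augmentation ideal. Let $\delta'$ be the copy of $\delta$ on the symbols $5,\ldots,8$. Then $\delta\delta'\equiv1$ modulo $J_8$, while $\delta\delta'\in J_8$ by \eqref{tt}.
\end{proof}

\begin{cor}\label{small}
\begin{enumerate}
\item[(i)] A linear functor on $\Br/\cJ$ is spanned by the images, under bijections and adding cups, of its values on sets with fewer than eight elements.
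\item[(ii)] The functor $\cJ(\varnothing,-)$ is spanned in the same way by finitely many elements.
\item[(iii)] There is a multilinear identity which expresses $\tr(r_1)\cdots\tr(r_8)$ as a sum of products of at most seven traces of monomials in the $r_i$ and $r_i^*$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows by induction on the size of the set. It only uses the tensor ideal $\cJ_0$ generated by the relation in Theorem~\ref{eight}. Applied to $\cJ(\varnothing,-)/\cJ_0(\varnothing,-)$, it shows that $\cJ(\varnothing,-)$ is finitely generated. Closing a finite generating set under caps gives (ii). For (iii), we apply the relation to one index of each $r_i$. A cap puts two of the $r_i$ in the same trace.
\end{proof}

\subsection{Trace polynomials}

\subsubsection{} Let $I,L$ be finite sets and set $I^\pm=I\times\{+,-\}$. A matching $\pi$ on $I^\pm\sqcup L$ can be evaluated on $r\in\hR^I$ and $v\in\oS^L$. After joining $i^+$ to $i^-$, each cycle or path spells a monomial $w$ in the $r_i$ and $r_i^*$. A cycle contributes a factor $\tr(w)$, and a path from $l$ to $l'$ contributes $(w.v_l\cdot v_{l'})$. We write $\pi(r)$ for the resulting function of $v$.

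For a free factor $F_*$ generated by variables, we denote by $\oS(F_*)$, $\fd(F_*)$ and $\hR(F_*)$ the parts of $\oS$, $\fd$ and $\hR$ defined using only $F_*$. We let $\cT(F_*;L)$ be the span of all $\pi(r)$ with $r_i\in\hR(F_*)$. If $|L|=2$, this is $\hR(F_*)$.

\begin{prop}\label{basis}
Evaluation at $r_i=X_i$ gives an isomorphism
$$\bigoplus_I\cD(I^\pm\sqcup L)\;\xrightarrow{\ \sim\ }\;\cT(F_*;L),$$
where $I$ runs over the finite sets of variables in $F_*$.
\end{prop}
\begin{proof}
The map is well-defined by \ref{hatR}. The target is spanned by the $\pi(X_{i_1},\ldots,X_{i_n})$, with repetitions allowed. After multiplication by determinants, such an element is a polynomial in entries of the $X_i$. So Proposition~\ref{mu} replaces two occurrences of a letter by one, and surjectivity follows.

The retractions separate the summands. Assume that $f$ vanishes at $(X_i)_{i\in I}$. Applying endomorphisms, it vanishes whenever all $r_i$ lie in the augmentation ideal of $\oR$. By \eqref{incl} and Lemma~\ref{cramer}(ii), it vanishes for all $r_i=e_{u_i,v_i}$, so $f$ is in $\cJ$.
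\end{proof}

\part{Finite bases}

\section{Invariant subspaces}\label{S5}

\subsection{The torsion ideal}

\begin{lemma}\label{Rfp}
The systems $\hR$ and $\oR$ are finitely presented.
\end{lemma}
\begin{proof}
By \eqref{incl}, we have $\hR[16]\subset\oR$. So by Proposition~\ref{sysfp} it suffices to treat $\hR$.

Let $U$ be the system of formal multilinear expressions $w_0\tr(w_1)\cdots\tr(w_s)$, and let $U_t$ be the span of those with $s\le t$. Each $U_t$ is finitely presented: the relations state that traces commute and are invariant under rotation and $*$. By Proposition~\ref{basis} and Corollary~\ref{small}(ii), the kernel of $U\to\hR$ is spanned by elements
$$f(w_1,\ldots,w_k)\tr(w_1')\cdots\tr(w_s'),$$
with $f$ in a finite set of trace polynomials. We include in this set the identity of Corollary~\ref{small}(iii), with and without an extra factor $w_0$. Let $K_t\subset U_t$ be the span of the displayed elements in which every term has at most $t$ traces. It is finitely generated.

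We claim that $U_t/K_t\to U_{t+1}/K_{t+1}$ is bijective for large $t$, which will conclude the proof. To define the inverse on a monomial with $t+1$ traces, apply Corollary~\ref{small}(iii) to eight of them. Two disjoint choices give the same result modulo $K_t$, as we see by applying both. For $t\ge24$, any two choices are disjoint from a common third one. Finally, for large $t$, a spanning element of $K_{t+1}$ which is not in $K_t$ has $s\ge8$. Reducing the same eight traces $\tr(w_i')$ in all its terms gives an element of $K_t$.
\end{proof}

\begin{prop}\label{torsion}
The ideal $\fn$ is finitely generated as a verbal ideal, and is thin for every colouring.
\end{prop}
\begin{proof}
Choose $\theta_1=1,\theta_2,\ldots,\theta_s$ in $R$ whose images generate the system $\oR$, and let $M\subset R$ be the subsystem they generate. By Lemma~\ref{Rfp}, the system $M\cap\fn$ is finitely generated.

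Consider the finitely many elements $\theta X_0$, where $\theta$ is either some $\theta_j$ in letters other than $X_0$, or is obtained from this by replacing one argument by $uX_0v$ or $uX_0^*v$. Here each of $u,v$ is $1$ or a new letter. Each $\theta X_0$ lies in some $R(J)$, so it differs from an element of $M(J)$ by an element of $\fn$. Let $\fn_0$ be the verbal ideal generated by these differences and by $M\cap\fn$. Substituting monomials for the letters other than $X_0$ shows that $M+\fn_0$ is stable under right multiplication by every $X_i$. Hence $M+\fn_0=R$, and $\fn=\fn_0$.

In particular, $\fa^k\fn=0=\fn\fa^k$ for some $k$. Let $\fz$ be the span of the products of $2k+2$ elements of $\fa\subset R$ whose images lie in $\fd$. These factors are central and $*$-invariant modulo $\fn$. So the elements of $\fz$ are central and $*$-invariant in $R$, and they kill $\fn$. By \eqref{incl}, we have $\fa^N\subset\fz\fa$ for some $N\ge k$.

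Take $\Theta\in\fn$, regarded as a linear function of one of its arguments as in Lemma~\ref{affine}. For $g\in F$ and $b=D_l$, Lemma~\ref{ids}(i) gives
$$\Theta(gb)=\Theta(gl^2)+\Theta(g)=\sum_ju_jbv_j,$$
with $u_j,v_j$ independent of $b$. By linearity this holds for all $b\in S$. For $z\in\fz$ we have $zb\in S$, and hence $\Theta(gzb)=z\Theta(gb)=0$. So $\Theta$ kills $\fa^N$ in each argument. The verbal ideal generated by $\Theta(x_1,\ldots,x_n)$ is therefore a quotient of $Q_{N,n+2}$.
\end{proof}

\subsection{Thin coefficients}

\begin{prop}\label{RQ}
For every colouring and $Q=Q_{N,k}$, the $E$-module $R\otimes Q$ is noetherian.
\end{prop}

We will apply substitutions which act trivially on $Q$. The following lemma shows that there are enough of these.

\begin{lemma}\label{deep}
For $s>0$, let $U$ be the group of all $u\in F_s$ with $1+u\in\fc^N$. The span of the $1+u$ in $\oR$ contains $\fd(F_s)^n\hR(F_s)$, for some $n$.
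\end{lemma}
\begin{proof}
We can assume that $F_s=F$. Then $U$ contains some $\Phi_{j+1}$, so the span is a subalgebra which contains the image of $S_j$. By Lemma~\ref{cramer}(i), we have $\fd\oS\subset[\oS,\oS]$. Inductively, the image of $S_j$ contains some $\fd^n\oS$. By \eqref{det} and \eqref{rankone}, the subalgebra contains $\fd^{3n+2}\hR$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{RQ}]
By Proposition~\ref{torsion}, it suffices to treat $\hR\otimes Q$. By Proposition~\ref{basis}, $\hR$ is a finite direct sum of modules $\cT(F_1*\cdots*F_r;L)$, one for each set of constants. We prove by induction on $s$ that $\cT(F_1*\cdots*F_s;L)\otimes Q$ is noetherian, for all $L$ and $Q$. The case $s=0$ is Lemma~\ref{thin}.

For $|A|$ even, set $\cM(A)=\cT(F_1*\cdots*F_{s-1};A\sqcup L)\otimes Q$. This defines a functor on $\Br/\cJ$, with values in noetherian $E$-modules. As a vector space, our module is $\bigoplus_I\cM(I^\pm)$, where $I$ runs over the sets of variables in $F_s$. An element $f\in\cM(I^\pm)$ can be evaluated at any $r\in\hR(F_s)^I$. For the rest of the proof, $\fd$ stands for $\fd(F_s)$.

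It suffices to consider submodules $W$ which contain $\cM(\varnothing)$. Define
$$\hW(I^\pm)=\{f\in\cM(I^\pm)\mid\text{there is }n\text{ with }\fd^nf(r)\subset W\text{ for all }r\in\hR(F_s)^I\}.$$
By \eqref{rankone}, we only need to test $r_i=e_{u_i,v_i}$. So the condition is symmetric in the elements of $I^\pm$, and $\hW(A)$ makes sense for all even $A$. It is stable under adding cups since $\fd$ is an ideal, and under caps by Lemma~\ref{cramer}(i). It is also $E$-stable, with the same $n$, because the condition can be tested on frames and arguments in new variables.

We claim that for $w=\sum_Iw_I\in W$, we have $w_I\in\hW(I^\pm)$ for all $I\ne\varnothing$. The endomorphisms $x_i\mapsto x_iu_i$, with $i\in I$ and $u_i\in U$, act trivially on $Q$. Taking linear combinations and using Lemma~\ref{deep}, we can replace each $X_i$ with $i\in I$ by an arbitrary element of $\fd^n\hR(F_s)$, while killing the $w_J$ with $J\not\supset I$. So, for some $n'$, we have
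$$\fd^{n'}\sum_{J\supset I}w_J\big(r,(X_j)_{j\in J\setminus I}\big)\subset W,\qquad\text{for all }r\in\hR(F_s)^I.$$
The claim follows by downward induction on $I$.

Now take a chain $W_1\subset W_2\subset\cdots$. By Corollary~\ref{small}(i), the functors $\hW_j$ stabilise, say at $\hW=\hW_j$. The modules $\hW(A)$ with $|A|<8$ are finitely generated, so one exponent $n$ works for all their elements. Let $Y$ be the span of all $f(r)$, with $f\in\hW(I^\pm)$ and $I$ arbitrary. By the claim, the whole chain lies in $W_j+Y$.

By Corollary~\ref{small}(i) and (iii), $Y$ is spanned by the elements
$$\tr(t_1)\cdots\tr(t_7)\,f(r_1,\ldots,r_m),\qquad m\le3,\quad f\in\hW(\{1,\ldots,m\}^\pm),\quad r_i,t_l\in\mk F_s.$$
By \eqref{incl}, such an element lies in $W_j$ if one of the $r_i$ or $t_l$ lies in the $16n$th power of the ideal $\fa$ of $\mk F_s$. Hence $(W_j+Y)/W_j$ is a quotient of $\bigoplus_{m\le3}\hW(\{1,\ldots,m\}^\pm)\otimes Q_{16n,m+7}$. This is noetherian by the induction hypothesis, applied with a larger $Q$. So the chain stabilises.
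\end{proof}

\subsection{Extensions of the cubic algebra}

\begin{thm}\label{ring}
Let $F=F_0*F_1$, with $F_0$ of finite rank. For every $c$, the $\End(F_1)$-stable subspaces of $\mk F/\fI\fc^c$ satisfy the ascending chain condition.
\end{thm}
\begin{proof}
Set $Q=\mk F/\fc^c$. The quotient $\mk F/(\fI\cap\fc^c)$ embeds in $R\oplus Q$, so it is noetherian. The standard resolution of $\mk F$ by two free bimodules gives, as in \cite{Lewin}, an embedding
$$(\fI\cap\fc^c)/\fI\fc^c=\Tor_1^{\mk F}(R,Q)\;\hookrightarrow\;\bigoplus_xR\otimes dx\otimes Q.$$
Here $x$ runs over the variables, and endomorphisms act through $d(gh)=dg\,h+g\,dh$. The summands with $x$ constant form a submodule, which is noetherian by Proposition~\ref{RQ}. Let $\Omega$ be the quotient.

Partition the basis of $F_1$ as $B_1\sqcup\{z\}\sqcup B_2$, with $B_1,B_2$ infinite. This defines a new colouring, in which $z$ is a constant. For a submodule $W\subset\Omega$, let $\ell(W)\subset R\otimes Q$ be the set of $dz$-coordinates of the elements of $W$ whose $dx$-coordinates vanish for all $x\in B_1$. This is a submodule for the new colouring. By Proposition~\ref{RQ}, it now suffices to show that $W\subset W'$ and $\ell(W)=\ell(W')$ imply $W=W'$.

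Otherwise, choose $w\in W'\setminus W$ with as few non-zero coordinates as possible. After permuting variables, we can assume that one of these is at $z$, that the others are in $B_2$, and that all remaining variables of $F_1$ in $w$ are in $B_1$. There exists $w'\in W$ with the same $dz$-coordinate and no coordinates in $B_1$. Applying a retraction, we can assume that $w'$ involves no other variables of $F_1$ than $w$ does. Then $w+w'\in W'\setminus W$ has fewer non-zero coordinates, a contradiction.
\end{proof}

\section{Varieties of groups}\label{S6}

We will use Sanov's theorem \cite{Sanov} that groups of exponent four are locally finite.

\subsection{Two nilpotency statements}
Let $\mathfrak W$ be the variety of groups $G$ which satisfy $(L_c)$ and for which $G^4$ is abelian of exponent dividing $2^e$, for some fixed $e$. It consists of locally finite $2$-groups. For $G\in\mathfrak W$, a normal subgroup $V$ and $v\in V$, we have
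$$g^{-4}(gv)^4=v^{g^3}v^{g^2}v^gv\;\in G^4.$$
So, for any morphism $F\to G$, the right $\mk F$-module $V/V^2$ is killed by $\fI\fc^c$.

\begin{lemma}\label{nilp}
\begin{enumerate}
\item[(i)] For $G\in\mathfrak W$, the normal closure of each element is nilpotent.
\item[(ii)] If $G$ is soluble of exponent four, then $G^2$ is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the subgroup in question. It suffices to bound its class for finite $G$, in terms of $c,e$ in (i) and the derived length in (ii). In both cases there is a bounded $m$ such that $[V,N,\ldots,N]\subset V^2$, with $m$ copies of $N$, for all normal subgroups $V$. In (i) this follows from Corollary~\ref{fitting} and $(1+h)^4\in\fc$. In (ii) it follows from Lemma~\ref{derived}, since some $\Phi_j$ maps trivially to $G$.

As the exponent is bounded, we can increase $m$ and replace $V^2$ by $V'$. Taking $V=\gamma_{m+1}N$ gives $\gamma_{2m+1}N\subset\gamma_{2m+2}N$. Hence $\gamma_{2m+1}N=1$.
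\end{proof}

\subsection{The case of $2$-groups}

\begin{prop}\label{twogroups}
The free group $G$ of countable rank in $\mathfrak W$ satisfies the ascending chain condition on verbal subgroups.
\end{prop}
\begin{proof}
Write $G$ as a quotient of $\langle u\rangle*F_1$, and let $N$ be the normal closure of $u$. Let $\pi$ be the retraction which kills $u$. Writing $w=(w\pi(w)^{-1})\pi(w)$ and inducting on the number of variables, we see that each verbal subgroup is generated, as such, by its intersection with $N$. By Lemma~\ref{nilp}(i), it suffices to show that each $\gamma_jN/\gamma_{j+1}N$ is noetherian for $\End(F_1)$.

Consider the free group in $\mathfrak W$ on the variables of $F_1$ and $v_1,\ldots,v_j$. Let $H$ be the normal closure of all $v_i$, and $V$ that of $v_1$. Let $M\subset V$ be generated by the commutators $[v_1^{g_1},\ldots,v_j^{g_j}]$, with $g_i\in F_1$. The substitution $v_i\mapsto u$ maps $M$ onto $\gamma_jN/\gamma_{j+1}N$, and $\gamma_{j+1}H$ into $\gamma_{j+1}N$. We claim that
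$$M\cap V'\subset\gamma_{j+1}H.$$

For $\alpha\in\mZ_{\ge0}^j$, let $H_\alpha$ be the normal subgroup generated by the left-normed commutators in the $(v_i^g)^{\pm1}$, with $g\in F_1$, which have at least $\alpha_i$ entries of index $i$. Let $\pi_i$ be the retraction which kills $v_i$, and $\epsilon_i$ the $i$th unit vector. If $\alpha_i=0$, then $\pi_i$ acts trivially on $H_\alpha/H_{\alpha+\epsilon_i}$, so $H_\alpha\cap\ker\pi_i\subset H_{\alpha+\epsilon_i}$. Now $V'\subset H_{2\epsilon_1}$, and each $\pi_i$ kills $M$. Hence $M\cap V'\subset H_{(2,1,\ldots,1)}$, which proves the claim.

Thus $\gamma_jN/\gamma_{j+1}N$ is a subquotient of $V/V'$. The latter has a finite filtration by quotients of $V/V^2$. This in turn is a quotient of $\mk F/\fI\fc^c$, for $F=\langle v_2,\ldots,v_j\rangle*F_1$. All maps commute with $\End(F_1)$, so Theorem~\ref{ring} concludes the proof.
\end{proof}

\subsection{The general case}
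We use two published results.
\begin{itemize}
\item Every variety of groups with nilpotent derived subgroup is finitely based \cite{Kr}.
\item If $H/Z(H)$ is locally finite of exponent $n$, then $H'$ has finite exponent \cite{Mann}. By Schur's theorem, its prime divisors divide $n$.
\end{itemize}

From now on $E=\End(F)$. We can assume that $c>0$, since $(L_0)$ implies $(L_1)$. We set
$$B=F/F^4,\qquad\overline H=\gamma_c(B'),\qquad P=B/\overline H.$$
For $e\ge0$, let $\Lambda$ be the quotient of $(\mZ/2^e)P$ by the $c$th power of the ideal generated by the $p-1$, with $p\in P'$.

\begin{lemma}\label{H2}
The $E$-module $H_2(\overline H,\mZ)\otimes_{\mZ P}\Lambda$ is noetherian.
\end{lemma}
\begin{proof}
Let $K$ be the kernel of $F\to P$. The five-term sequence gives an exact sequence of $\mZ P$-modules
$$0\to H_2(\overline H,\mZ)\to F^4/[F^4,K]\to K/K'\to\overline H/\overline H{}'\to0.$$
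By the Magnus embedding, $K/K'$ is a second syzygy of $\mZ$. Tensoring the second term with $\Lambda$ gives a quotient of the subgroup of fourth powers in the free group of $\mathfrak W$. That is noetherian by Proposition~\ref{twogroups}. The kernel of the map to it from $H_2(\overline H,\mZ)\otimes_{\mZ P}\Lambda$ has a filtration by subquotients of $H_3(P,\Lambda)$ and $\Tor_2^{\mZ P}(\overline H/\overline H{}',\Lambda)$. We show that these are thin. All spectral sequences below are natural for $E$.

By Lemma~\ref{nilp}(ii), the group $B^2/\overline H{}'$ is nilpotent. It is generated by involutions, so its lower central factors are quotients of tensor powers of $\Phi_1/\Phi_2$. The latter embeds in $\fa/\fa^2$ and is thus thin. Consequently, $P'$ has a finite verbal central series whose factors are thin $\mk$-spaces. Similarly, $\overline H/\overline H{}'$ has a finite filtration by thin $\mk P$-modules on which $P'$ acts trivially, and so does $\Lambda$. It therefore suffices to show that $H_n(P,M)$ is thin, for such a module $M$.

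For a $\mk$-space $V$, the homology $H_n(V,\mk)$ is the divided power, which lies in $V^{\otimes n}$. So the Hochschild--Serre spectral sequences show that $H_q(P',M)=H_q(P',\mk)\otimes M$ is thin. The bar complex which calculates $H_*(P/P',H_q(P',M))$ has terms $\mk[P/P']^{\otimes p}\otimes H_q(P',M)$, and these are thin. One more spectral sequence concludes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $G$ be the free group of countable rank in the variety defined by $(L_c)$. Since this is a single law, it suffices to show that $G$ is noetherian for $\End(F)$. Set $H=\gamma_c(G')$, and consider the chain
$$G\;\supset\;G^4\;\supset\;G^4\cap H'\;\supset\;1.$$
The quotient $G/G^4=B$ is noetherian by Proposition~\ref{twogroups}.

By Lemma~\ref{nilp}(ii), we have $\gamma_n(G')\subset H'G^4$ for some $n$. Then $(L_c)$ gives $\gamma_{n+c}(G')\subset H'$. So $G/H'$ is noetherian by \cite{Kr}, and hence so is $G^4/(G^4\cap H')$.

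By $(L_c)$ and the three subgroup lemma, $H$ commutes with $G^4$. So $H$ is a central extension of $\overline H$, and $G^4\cap H'$ is naturally a quotient of $H_2(\overline H,\mZ)$. It has exponent dividing $2^e$ for some $e$, by \cite{Mann}. By $(L_c)$, it is then a quotient of $H_2(\overline H,\mZ)\otimes_{\mZ P}\Lambda$, and thus noetherian by Lemma~\ref{H2}.
\end{proof}

\begin{cor}
Let $\mathfrak U$ be a variety of groups with the law $[x^4,y_1,\ldots,y_n]=1$, for some $n\ge0$, and let $\mathfrak V$ be a variety with nilpotent derived subgroups. Then the join $\mathfrak U\vee\mathfrak V$ and all its subvarieties are finitely based.
\end{cor}
\begin{proof}
Both varieties satisfy $(L_c)$ for large $c$.
\end{proof}

\end{document}
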